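# Degrees of Freedom of Interference Channels with Mismatched Views: Every Cross Link Matters at Every Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract**

Interference alignment achieves $K/2$ degrees of freedom (DoF) in a $K$-user fading interference channel, but it has every transmitter track every cross link. It has remained open how much of this knowledge is necessary. In this paper, each transmitter has its own noisy view of the network, with an arbitrary accuracy for each link, and we ask which views preserve $K/2$.

We obtain three main results. First, for three users, if one transmitter lacks one cross gain, the sum DoF falls from $3/2$ to exactly $4/3$. The same value is achievable when that transmitter knows nothing. Second, for every $K\ge3$ and every pattern of accuracies, we determine the DoF loss within an absolute constant factor. In particular, $K/2$ is achievable if and only if every transmitter knows every cross gain to the precision of the noise floor. Both results hold for arbitrary codes. Third, for linear strategies with any symbol extension, the sum DoF is at most $2\omega$ when each gain is known to at most $\omega$ transmitters. This is tight within a factor of four.

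## I. Introduction

In a large wireless network, channel measurements reach different transmitters over different feedback paths. Some arrive accurately, some coarsely, and some not at all. The scheme of Cadambe and Jafar [3], which gives every user half of its interference-free DoF, assumes instead that all transmitters hold all $K(K-1)$ cross gains. Its authors asked how far alignment can be carried with limited knowledge. We study this question in the form: *which transmitter must know which gain, how accurately, and what is lost if it does not?*

The question is well understood at the two extremes where all transmitters share one view. Quantized feedback of sufficiently high precision preserves $K/2$ [8], while finite precision reduces the DoF to one [4]. For mismatched views, the known results are mainly achievable schemes. De Kerret and Gesbert [5] pose the problem of finding the smallest allocation of channel knowledge that preserves alignment, and find savings in multi-antenna networks without symbol extension. For a three-user multi-antenna scheme, [6] bounds the DoF from below in terms of the least accurate estimate and conjectures that the bound is exact for that scheme. Three users who know only their outgoing gains can achieve $6/5$ [7]. Special coherence patterns also permit savings [9].

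The converse of [4] lets the transmitters cooperate, which merges their views. It therefore detects no loss when each gain is known somewhere. To our knowledge, no earlier converse excludes $K/2$ when a gain is missing at only one transmitter.

Our starting point is the local view formulation of Aggarwal, Liu and Sabharwal [1]. A transmitter must act identically in all network states that agree with its view. In [1], this fact is applied along a chain of three users, forcing one rate after another until sum-rate optimality is contradicted. We apply it around a cycle of three users, and to the distribution of a codeword in place of its rate. Near-optimality forces that distribution to be almost invariant under a product of six cross gains. We then vary the one gain that the transmitter cannot see. Our results are as follows.

1) *Three users*: If a transmitter knows some cross gain with error variance $P^{-\alpha}$, the sum DoF is at most $3/2-(1-\alpha)/28$. For $\alpha=0$ it is at most $4/3$, which is achievable if the other two transmitters are fully informed.

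2) *$K$ users*: We define a covering number $\tau$ of the pattern of accuracies and show that the loss from $K/2$ lies between $\tau/252$ and $\tau$. For this channel, the smallest lossless allocation is therefore the complete one.

3) *Sparse views*: The second result measures the distance from $K/2$ and says little when most of the knowledge is missing. In that regime we show that, for linear strategies, the best sum DoF is of the order of the number of transmitters that share a gain.

We use two known tools. One is the entropic sumset calculus [10], [11], applied to interference channels in [12]. The other is the aligned image set argument [4]. The role of approximate invariance in linear alignment with global knowledge is studied in [13].

Section II gives the model. Sections III and IV treat three users and $K$ users, Section V treats sparse views, and Section VI concludes.

## II. Problem Formulation

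### A. Channel Model

There are $K\ge3$ transmitter-receiver pairs with one antenna at each node. In slot $t$, receiver $i$ observes

$$Y_i(t)=\sum_{k=1}^K h_{ik}(t)X_k(t)+Z_i(t). \tag{1}$$

All gains $h_{ik}(t)$ and noises $Z_i(t)$ are independent $\mathcal{CN}(0,1)$. A gain with $i\ne k$ is a *cross gain*. Symbols without a slot index denote sequences of length $n$, and products of sequences are taken slot by slot.

### B. Per Node View

Transmitter $j$ observes, for all $i,k,t$,

$$\hat h^{j}_{ik}(t)=\sqrt{1-P^{-\alpha^j_{ik}}}\;h_{ik}(t)+P^{-\alpha^j_{ik}/2}\,w^j_{ik}(t), \tag{2}$$

where the $w^j_{ik}(t)$ are further independent $\mathcal{CN}(0,1)$ variables and $P>1$ is the transmit power. The accuracies $\alpha^j_{ik}\in[0,1]$ are arbitrary and known to all nodes. Accuracy $0$ means no knowledge, and accuracy $1$ means an error at the noise floor. This is the type of model used in [6].

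The view $N_j$ consists of all of transmitter $j$'s estimates over the block, available non-causally. The receivers know the *state* $\Omega$, which consists of all gains and all views.

### C. Sum Degrees of Freedom

The messages are independent and uniform. Transmitter $j$ maps its message and $N_j$ to a codeword $X_j$, subject to $\frac1n\sum_t\mathbb E|X_j(t)|^2\le P$. Achievable rates are defined by vanishing average error probability as $n\to\infty$. A tuple $(d_1,\dots,d_K)$ is achievable if there are achievable rates with $R_j(P)/\log P\to d_j$. The sum DoF $D$ is the supremum of $\sum_jd_j$.

Any two users satisfy $d_i+d_k\le1$, and hence $D\le K/2$ [3].

**Definition 1** (Lossless Views). *The views are lossless if $D=K/2$.*

**Definition 2** (View Deficit). *The view deficit $\tau$ is the minimum of $\sum_ju_j$ over all $u\in[0,1]^K$ such that*

$$\max(u_i,u_j,u_k)\ge1-\alpha^j_{ik}\qquad\text{for all } j \text{ and all } i\ne k. \tag{3}$$

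The views are *binary* if every accuracy is $0$ or $1$. For binary views, $\tau$ is the least number of users whose removal leaves every remaining transmitter informed of every remaining cross gain.

## III. Three-User Network

### A. Achievability with One Uninformed Transmitter

Our achievable schemes precode independent Gaussian symbols $s_j$ over a block of $n_0$ slots and treat residual interference as noise. Since the receivers know the state, user $i$ achieves the rate $I(s_i;Y_i\mid\Omega)/n_0$.

**Theorem 1** (One Uninformed Transmitter). *Let $K=3$, and suppose that transmitters 2 and 3 have accuracy $1$ on all cross gains. Then $D\ge4/3$, whatever transmitter 1 knows.*

*Proof:* We use the three-slot scheme of [3], anchored at transmitter 1. Let $v_1=(1,1,1)^T$,

$$v_2=\frac{h_{31}}{h_{32}}v_1,\qquad V_3=\Big[\frac{h_{21}}{h_{23}}v_1,\ \frac{h_{12}}{h_{13}}v_2\Big].$$

The interference has dimension one at receiver 3 and dimension two at receivers 1 and 2. The slotwise ratio of the two columns of $V_3$ is

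$$T=\frac{h_{12}h_{23}h_{31}}{h_{21}h_{32}h_{13}}, \tag{4}$$

so all $2\times2$ minors of $V_3$ are almost surely nonzero. At each receiver, the determinant formed by the desired columns and a basis of the interference is then a nonzero polynomial in the direct gains. Four symbols are thus resolved in three slots.

Transmitters 2 and 3 substitute their estimates for the gains and normalize each column. Fix $\epsilon>0$. With probability at least $1-\epsilon$, the gains, their reciprocals and the zero-forcing filters are bounded independently of $P$, and the estimation errors are $O(P^{-1/2})$. The residual interference then has bounded power, so $D\ge(1-\epsilon)4/3$. ■

### B. Tools for the Converse

For a random vector $A\in\mathbb C^n$ with finite second moments, put $\mathcal I(A)=I(A;A+Z)$, where $Z$ is independent unit Gaussian noise.

Fix an achievable tuple. For each $P$, fix a code such that $R_j/\log P\to d_j$ and the error probability tends to zero as $P\to\infty$. Given $\Omega$, the codewords are independent, and *the law of $X_j$ depends only on $N_j$*. We may take conditionally independent copies of a codeword, and we may add fresh Gaussian sequences to the state. Below, "independent" means independent given the state. Define

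$$\langle A\rangle=\frac{\mathbb E[\mathcal I(A)]}{n\log P},$$

where $\mathcal I$ is computed given the state and the expectation is over the state. The symbols $\lesssim$, $\gtrsim$ and $\approx$ omit terms that vanish as $P\to\infty$, uniformly in $n$.

A *multiplier* is a sequence whose entries are a fixed nonzero constant times a ratio of products of boundedly many $\mathcal{CN}(0,1)$ functions of the state. A multiplier $c$ satisfies $\mathbb E\log(1+|c(t)|^{\pm2})=O(1)$. A *signal* is a sum of boundedly many codewords or copies, each scaled by a multiplier and by a factor $P^{-a/2}$ with $a\ge0$.

**Lemma 1.** *Let $A,A',B,C$ be independent signals, with $A'$ a copy of $A$. Let $c,c'$ be multipliers and $a\in[0,1]$.*

*(a) $\langle A\rangle\le\langle A+B\rangle$, and $\langle A+B+C\rangle+\langle B\rangle\le\langle A+B\rangle+\langle B+C\rangle$.*

*(b) $\langle A\rangle\lesssim1$, $\ \langle cA\rangle\approx\langle A\rangle$, and $\langle P^{-a/2}A\rangle\gtrsim\langle A\rangle-a$.*

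*(c) $\langle A+P^{-a/2}B\rangle\gtrsim\langle P^{-(1-a)/2}A\rangle+\langle P^{-a/2}B\rangle$.*

*(d) $\langle A-A'\rangle\lesssim2\langle A+B\rangle-\langle B\rangle$, and*

$$\langle A-A'+(c-c')B\rangle-\langle A-A'\rangle\lesssim\langle A+cB\rangle+\langle A+c'B\rangle-2\langle A\rangle .$$

*Proof:* See Appendix A. ■

Part (a) gives subadditivity (take $B=0$) and the triangle inequality

$$\langle A+C\rangle\le\langle A+B\rangle+\langle B+C\rangle-\langle B\rangle. \tag{5}$$

The next lemma is a form of the aligned image set bound of [4]. It says that a fresh random coefficient aligns no better than any other coefficient.

**Lemma 2.** *Let $A,B$ be signals and $g$ a multiplier. Let $\delta$ be a fresh i.i.d. $\mathcal{CN}(0,1)$ sequence. Then $\langle A+\delta B\rangle\gtrsim\langle A+gB\rangle$.*

*Proof:* See Appendix B. ■

### C. Converse

**Theorem 2** (One Missing Gain). *Take any three users of a $K$-user network and label them $1,2,3$. Suppose that transmitter 1 has accuracy $\alpha$ on one of the six cross gains among them. Then every achievable tuple satisfies*

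$$d_1+d_2+d_3\le\frac32-\frac{1-\alpha}{28}.$$

*If $\alpha=0$, then $d_1+d_2+d_3\le4/3$.*

*Proof:* Put $e=\frac32-(d_1+d_2+d_3)$. Let $J$ be a set of users not containing $i$. Give receiver $i$ the messages of all users outside $J\cup\{i\}$. Fano's inequality gives

$$d_i\lesssim\Big\langle h_{ii}X_i+\sum_{k\in J}h_{ik}X_k\Big\rangle-\Big\langle\sum_{k\in J}h_{ik}X_k\Big\rangle .$$

Also, $\mathcal I(X_i)\le nR_i$. Taking $|J|=0,1,2$ and using Lemma 1(b), we obtain, for distinct $i,j,k$,

$$\langle X_i\rangle\approx d_i,\qquad\langle h_{ii}X_i+h_{ik}X_k\rangle\gtrsim d_i+d_k,\qquad\langle h_{ij}X_j+h_{ik}X_k\rangle\lesssim1-d_i. \tag{6}$$

Let $X,X',X^{(1)},\dots,X^{(4)}$ be independent copies of $X_1$.

*1) The codeword is almost invariant under $T$.* With $T$ as in (4), consider

$$X,\qquad\frac{h_{23}}{h_{21}}X_3,\qquad\frac{h_{23}h_{12}}{h_{21}h_{13}}X_2,\qquad TX'.$$

Up to multipliers, the sums of consecutive terms are distributed as the two-user interference at receivers 2, 1 and 3, respectively. Applying (5) twice and using (6),

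$$\langle X+TX'\rangle\lesssim(1-d_2)+(1-d_1)+(1-d_3)-d_3-d_2=d_1+2e. \tag{7}$$

*2) The codeword is far from invariant under another multiplier.* Let $g=h_{13}h_{21}/(h_{11}h_{23})$. Apply (5) with $A=X$, $B=gX'$ and $C=(h_{13}/h_{11})X_3$. The sum $A+C$ is a multiple of $h_{11}X+h_{13}X_3$, and $B+C$ is a multiple of $h_{21}X'+h_{23}X_3$. Hence (6) gives

$$d_1+d_3\lesssim\langle X+gX'\rangle+(1-d_2)-d_1 .$$

Equivalently,

$$\langle X+gX'\rangle\gtrsim s,\qquad\text{where } s=d_1+\tfrac12-e. \tag{8}$$

*3) Changing the unseen gain.* Let $\gamma$ be the cross gain in the statement, and let $\hat\gamma$ be transmitter 1's estimate of it. Since $\langle X+TX'\rangle\approx\langle X+T^{-1}X'\rangle$, we may invert $T$ if necessary and write $T=T_0\gamma$, where $T_0$ depends only on the other five gains. By (2),

$$\gamma=\sqrt{1-P^{-\alpha}}\,\hat\gamma+P^{-\alpha/2}\delta_0,$$

where $\delta_0$ is i.i.d. $\mathcal{CN}(0,1)$ and independent of $(N_1,T_0)$. For $r=1,\dots,4$, let $T_r$ be obtained from $T$ by replacing $\delta_0$ with a fresh sequence $\delta_r$.

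The pairs $(N_1,T_r)$ and $(N_1,T)$ have the same distribution, and the law of $X$ depends only on $N_1$. Therefore (7) gives

$$\langle X+T_rX'\rangle\lesssim d_1+2e,\qquad r=1,\dots,4. \tag{9}$$

If $\alpha=0$, then $T_1=T_0\delta_1$. Lemma 2, with multiplier $g/T_0$, gives $\langle X+T_1X'\rangle\gtrsim s$. Thus $\frac12-e\le2e$, so $e\ge1/6$. This proves the second claim.

*4) General accuracy.* Put

$$B=X^{(1)}-X^{(2)},\qquad E_1=(T_1-T_2)X^{(3)},\qquad E_2=(T_3-T_4)X^{(4)}.$$

By Lemma 1(d) and (9), $\langle B\rangle\lesssim d_1+4e$ and $\langle B+E_r\rangle-\langle B\rangle\lesssim4e$ for $r=1,2$. Lemma 1(a) then gives

$$\langle B+E_1+E_2\rangle\lesssim d_1+12e. \tag{10}$$

For a lower bound, write

$$E_1+E_2=\sqrt2\,T_0P^{-\alpha/2}\big(\delta'X^{(3)}+\delta''X^{(4)}\big),$$

where $\delta'=(\delta_1-\delta_2)/\sqrt2$ and $\delta''=(\delta_3-\delta_4)/\sqrt2$. Lemma 2 lets us replace $\delta''$ by $\delta'g$. With Lemma 1(b) and (8), this gives

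$$\langle E_1+E_2\rangle\gtrsim\langle P^{-\alpha/2}(X+gX')\rangle\gtrsim s-\alpha .$$

Next, let $\theta=P^{-(1-\alpha)/2}$. By Lemma 1(a), (b) and (8),

$$\langle\theta B\rangle\ge\langle\theta X\rangle\gtrsim\tfrac12\langle\theta(X+gX')\rangle\gtrsim\tfrac12(s-1+\alpha).$$

Lemma 1(c) gives $\langle B+E_1+E_2\rangle\gtrsim\langle\theta B\rangle+\langle E_1+E_2\rangle$. Comparing with (10),

$$\tfrac32s-\tfrac12-\tfrac\alpha2\le d_1+12e,\qquad\text{that is,}\qquad\tfrac{d_1}2+\tfrac14-\tfrac\alpha2\le\tfrac{27}2e .$$

Since $d_2+d_3\le1$, we have $d_1\ge\frac12-e$. Hence $(1-\alpha)/2\le14e$. ■

The proof uses only transmitter 1's uncertainty about $\gamma$. It remains valid if that transmitter knows all other gains exactly and the other transmitters know everything.

**Corollary 1.** *Let $K=3$. Suppose that two transmitters have accuracy $1$ on all cross gains and the third has accuracy $0$ on at least one cross gain. Then $D=4/3$.*

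*Proof:* Combine Theorems 1 and 2. ■

When the other two transmitters are informed, knowing five of the six cross gains is thus worth no more sum DoF than knowing none.

## IV. $K$-User Network

### A. Achievable Degrees of Freedom

For binary views, one can silence $\tau$ users and align the rest, in the spirit of the scheduling strategy of [2]. For general accuracies, an inaccurate estimate can be absorbed in three places. The transmitter that holds it can lower its power, the transmitter on that link can lower its power, or the receiver on that link can tolerate more noise. These are the three terms in (3).

**Theorem 3** (Achievable DoF). *If $u$ satisfies (3), then $D\ge\sum_j(\frac12-u_j)^+$.*

*Proof:* See Appendix C. ■

### B. Loss Due to Mismatched Views

**Theorem 4** (The Loss Is of the Order of the Deficit). *For every $K\ge3$ and all accuracies,*

$$\frac{\tau}{252}\ \le\ \frac{K-2}{84K}\,\tau\ \le\ \frac K2-D\ \le\ \tau. \tag{11}$$

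*For binary views, $\frac{K-2}{18K}\tau\le\frac K2-D\le\frac\tau2$.*

*Proof:* The upper bounds follow from Theorem 3, taking $u\in\{0,1\}^K$ in the binary case.

For the lower bounds, take an achievable tuple and put $y_j=\frac12-d_j$. Label the users so that $y_1\le\dots\le y_K$. Since $y_1+y_2\ge0$, we have $0\le(K-2)y_3\le\sum_jy_j$. Put $z_j=\max(y_j,y_3)$. Then

$$\sum_jz_j=2y_3+\sum_{j\ge3}y_j\le\frac K{K-2}\sum_jy_j .$$

Fix $j$ and $i\ne k$. The set $\{i,j,k\}$ has two or three elements. If it has two, add one of the users $1,2,3$ that it does not contain. In either case, each user $l$ of the resulting triple satisfies $y_l\le\max(z_i,z_j,z_k)$.

By Theorem 2, the three values $y_l$ add up to at least $(1-\alpha^j_{ik})/28$. Hence $u_j=\min(1,84z_j)$ satisfies (3), and

$$\tau\le\frac{84K}{K-2}\Big(\frac K2-\sum_jd_j\Big).$$

For binary views, the second claim of Theorem 2 replaces $28$ by $6$, and therefore $84$ by $18$. ■

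**Corollary 2** (Lossless Views). *The views are lossless if and only if $\alpha^j_{ik}=1$ for every transmitter $j$ and every cross link $(i,k)$. In a sequence of networks with $K\to\infty$, the DoF per user tends to $1/2$ if and only if $\tau=o(K)$.*

*Proof:* The deficit is zero exactly when all of these accuracies equal $1$. Apply (11). ■

A lossless allocation must therefore deliver all $K^2(K-1)$ cross-gain estimates in every slot, each at full accuracy.

The loss depends on where the missing entries lie. If all $K$ transmitters lack the same cross gain and nothing else, then $\tau=1$ and the loss is at most $1/2$. In contrast, divide the users into $K/3$ triples, and in each triple withhold one internal cross gain from one transmitter. Only $K/3$ entries are missing, yet Theorem 2 gives $D\le4K/9$.

## V. Sparse Views and Linear Strategies

We now consider the opposite regime, in which each gain is shared among few transmitters. In this section, each coefficient $h_{ik}(t)$ is either known exactly or unknown at each transmitter, and the pattern may vary with $t$. Every transmitter knows its own outgoing gains. Let $\omega$ be the largest number of transmitters that know any one coefficient.

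A *linear strategy* over $n$ slots gives transmitter $j$ a matrix $V_j\in\mathbb C^{n\times m_j}$, which may be any measurable function of its view. The strategy is *decodable* if, at every receiver $i$, the columns of $h_{ii}V_i$ are linearly independent modulo the span of the columns of $h_{ij}V_j$, $j\ne i$.

**Theorem 5** (Linear Strategies with Sparse Views). *For all $K$ and $n$, a linear strategy that is decodable with positive probability satisfies $\frac1n\sum_jm_j<2\omega$.*

*Proof:* See Appendix D. ■

If $\omega$ users share their gains and the others are silent, the scheme of [3] approaches $\omega/2$. Theorem 5 is therefore tight within a factor of four. Without symbol extension, dimension counting bounds alignment even under global knowledge [16], [17]. Theorem 5 shows that long extensions escape such a constant bound only if the gains are widely shared.

## VI. Conclusions

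We showed that global knowledge of the cross gains is necessary for the $K/2$ DoF of the fading interference channel, at every transmitter and at full accuracy. For arbitrary mismatched views, the loss is within a constant factor of a covering number of the missing knowledge. We have not determined the exact constant in (11). Theorem 5 is proved only for linear strategies, and we do not know whether it holds for arbitrary codes.

## Appendix A
## Proof of Lemma 1

We first work with a fixed state. Let $Z,Z'$ be independent unit Gaussian vectors, and let $\mathsf h$ denote differential entropy, so that $\mathcal I(A)=\mathsf h(A+Z)-\mathsf h(Z)$.

For any jointly distributed $A,\tilde A$ and any deterministic sequence $c$,

$$\mathcal I(A)\le I(A;\tilde A+Z)+\sum_t\log\big(1+|c_t|^2+\mathbb E|A_t-c_t\tilde A_t|^2\big). \tag{12}$$

To see this, put $Y=\tilde A+Z$. Then

$$I(A;A+Z')\le I(A;Y)+\mathsf h(A+Z'-cY)-\mathsf h(Z'),$$

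and (12) follows from the Gaussian maximum entropy bound. By data processing, $I(A;\tilde A+Z)\le\mathcal I(\tilde A)$.

*(a)* We have $\mathcal I(A+B)-\mathcal I(A)=I(B;A+B+Z)\ge0$. The second claim is the data processing inequality $I(C;A+B+C+Z)\le I(C;B+C+Z)$.

*(b)* Use $\mathcal I(A)\le\sum_t\log(1+\mathbb E|A_t|^2)$ and

$$1+\Big|\sum_rc_rx_r\Big|^2\le\Big(1+\sum_r|c_r|^2\Big)\Big(1+\sum_r|x_r|^2\Big).$$

Averaging over the state, with Jensen's inequality and the power constraint, gives $\langle A\rangle\lesssim1$.

By (12), $\mathcal I(cA)\le\mathcal I(A)+\sum_t\log(1+|c_t|^2)$. Applying this with $c$, with $1/c$ and with $P^{a/2}$ gives the other two claims.

*(c)* Let $\theta=P^{-(1-a)/2}$. Apply (12) to $\theta A$, with $\tilde A=A+P^{-a/2}B$ and $c=\theta$. The mutual information on the right equals $\mathcal I(\tilde A)-\mathcal I(P^{-a/2}B)$. The remaining term is $\sum_t\log(1+\theta^2+\mathbb E|B_t|^2/P)$, whose average over the state is $O(n)$.

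*(d)* Put $U=A+Z$, $U'=A'+Z'$, $Y=U+cB$ and $Y'=U'+c'B$. Then

$$\mathsf h(Y)+\mathsf h(Y')\ge\mathsf h(Y,Y')=\mathsf h(Y-Y')+\mathsf h(Y\mid Y-Y'). \tag{13}$$

Conditioning on $(B,U-U')$ shows that the last term is at least

$$\mathsf h(U\mid U-U')=2\mathsf h(U)-\mathsf h(U-U').$$

This gives the second claim, because changing the noise variance by a constant factor changes $\mathcal I$ by $O(n)$.

For the first claim, take $c=c'=1$ in (13) and condition on $(A,A',Z-Z')$. The last term is then at least $\mathsf h\big(B+(Z+Z')/2\big)$. ■

## Appendix B
## Proof of Lemma 2

The argument follows the method of [4]. Fix all of the state except $\delta$, and fix $\eta\in(0,1)$. Let $[\cdot]$ denote rounding to the nearest Gaussian integer. Put

$$a=[A],\qquad b=[B],\qquad Q=a+[gb],\qquad Q_\delta=a+[\delta b].$$

Let $L=n+\sum_t\log(1+|g_t|^2)$. Below, $C$ denotes absolute constants.

By (12), $\mathcal I(A+gB)\le H(Q)+CL$. For a vector $Q'$ of Gaussian integers, $H(Q'\mid Q'+Z)\le H([Z])\le Cn$. Together with (12), this gives

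$$H(Q_\delta\mid\delta)\le\mathbb E_\delta\,\mathcal I(A+\delta B)+Cn .$$

It remains to compare $H(Q)$ with $H(Q_\delta\mid\delta)$.

Represent $(a,b)$ as a function $f(Q,U)$, where $U$ is independent of $(Q,\delta)$ and each pair $f(q,u)$ yields the value $q$. Then

$$H(Q)\le H(Q_\delta\mid\delta)+H(Q\mid Q_\delta,U,\delta). \tag{14}$$

Fix $U$. Write $q\sim q'$ if the pairs $f(q,U)$ and $f(q',U)$ yield the same value of $Q_\delta$. Let $\Delta a,\Delta b$ be the differences of these pairs in slot $t$. Equality in that slot requires $|\Delta a+\delta_t\Delta b|\le\sqrt2$.

If $\Delta b=0$, equality requires $\Delta a=0$. If $\Delta b\ne0$, then $\delta_t$ must lie in a disc of radius $\sqrt2/|\Delta b|\le\sqrt2$ centered at $-\Delta a/\Delta b$. On this disc, the Gaussian density is at most $C/(1+|\Delta a/\Delta b|^2)$. In both cases, the probability of equality is at most $C/(1+|\Delta a|^2+|\Delta b|^2)$.

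Since $|q_t-q'_t|\le|\Delta a|+|g_t||\Delta b|+\sqrt2$ and the slots are independent,

$$\Pr(q\sim q')\le\prod_t\frac{C(1+|g_t|^2)}{1+|q_t-q'_t|^2}. \tag{15}$$

Let $W(q)=\prod_t(1+|q_t|^2)^{-\eta}$. Comparing the conditional law of $Q$ with the law proportional to $W$ on its class gives

$$H(Q\mid Q_\delta,U,\delta)\le\mathbb E\log\frac1{W(Q)}+\mathbb E\log\sum_{q\sim Q}W(q).$$

For every Gaussian integer $z_0$, Hölder's inequality gives

$$\sum_z(1+|z|^2)^{-\eta}(1+|z-z_0|^2)^{-1}\le\sum_z(1+|z|^2)^{-1-\eta}<\infty,$$

where $z$ ranges over the Gaussian integers. By (15) and Jensen's inequality over $\delta$, the second expectation is at most $C_\eta L$, with $C_\eta$ depending only on $\eta$. The first expectation is at most

$$\eta\sum_t\log\big(1+\mathbb E|A_t|^2+\mathbb E|B_t|^2\big)+CL .$$

Substitute these bounds into (14), average over the state and divide by $n\log P$. We obtain $\langle A+gB\rangle\lesssim\langle A+\delta B\rangle+\eta$. Since $\eta$ is arbitrary, the lemma follows. ■

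## Appendix C
## Proof of Theorem 3

We use the monomial precoders of [3], in the form given in [14]. Quantizing different estimates so that transmitters agree on a common value has been used for distributed zero forcing; see [15].

Silence all users with $u_j\ge1/2$. If at most one user remains, the claim is immediate. From now on, all indices refer to the remaining users. By (3), their accuracies on the remaining cross gains exceed $1/2$. Fix $\epsilon\in(0,1/2)$.

### A. Agreeing on the Gains

For $i\ne k$, put $\beta_{ik}=1-\max(u_i,u_k)$. Let $\bar h_{ik}(t)$ be $h_{ik}(t)$ rounded to a square grid of spacing $P^{-(\beta_{ik}-\epsilon)/2}$. Transmitter $j$ forms a value $\tilde h^j_{ik}(t)$ as follows.

1) If $\alpha^j_{ik}\ge\beta_{ik}$, it rounds its estimate to the same grid. The estimation error is asymptotically negligible relative to the spacing, so $\tilde h^j_{ik}(t)=\bar h_{ik}(t)$ with probability tending to one.

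2) If $\alpha^j_{ik}<\beta_{ik}$, it uses its estimate unchanged. In this case, (3) forces $\alpha^j_{ik}\ge1-u_j$.

In both cases, with probability tending to one as $P\to\infty$,

$$|\tilde h^j_{ik}(t)-\bar h_{ik}(t)|\le2P^{-(1-u_j-\epsilon)/2}. \tag{16}$$

### B. Precoding and Decoding

Let $\Gamma$ be the number of remaining cross links. Fix $m$, and put $n_0=m^\Gamma+(m+1)^\Gamma$. Let $V_m(h)$ be the $n_0\times m^\Gamma$ matrix whose row $t$ lists the monomials $\prod_{i\ne k}h_{ik}(t)^{e_{ik}}$ with $0\le e_{ik}<m$. Define $V_{m+1}(h)$ in the same way, also with $n_0$ rows.

Transmitter $j$ sends

$$c\,P^{(1-u_j)/2}\,V_m(\tilde h^j)\,s_j .$$

The moments of $\tilde h^j$ are bounded uniformly in $P$, so a constant $c>0$ meets the power constraint.

Suppose that (16) holds and that all gains in the block are bounded by a fixed constant. At receiver $i$, for $k\ne i$,

$$h_{ik}V_m(\tilde h^k)=\bar h_{ik}V_m(\bar h)+O\big(P^{-(\beta_{ik}-\epsilon)/2}+P^{-(1-u_k-\epsilon)/2}\big).$$

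The columns of the first term are columns of $V_{m+1}(\bar h)$. Since $1-u_k-\beta_{ik}\le u_i$, the second term contributes power $O(P^{u_i+\epsilon})$.

Each row of the square matrix $[h_{ii}V_m(h),\,V_{m+1}(h)]$ consists of distinct monomials, and different rows use disjoint variables. Its determinant is therefore a nonzero polynomial, and the matrix is almost surely invertible.

Both $\tilde h^i$ and $\bar h$ converge to $h$ in probability. Hence, for large $P$ and with probability at least $1-\epsilon$, the bounds above hold and $[h_{ii}V_m(\tilde h^i),\,V_{m+1}(\bar h)]$ has a bounded inverse. Zero forcing then estimates each desired symbol with mean square error $O(P^{-(1-2u_i-\epsilon)})$. User $i$ achieves at least

$$(1-\epsilon)(1-2u_i-\epsilon)\,m^\Gamma/n_0$$

DoF. Letting $\epsilon\to0$ and then $m\to\infty$ gives $\frac12-u_i$. ■

## Appendix D
## Proof of Theorem 5

The idea is that a zero-forcing vector at one receiver has only $n$ entries, so it cannot depend strongly on many views. We measure dependence by transcendence degree.

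For finite tuples $x,y$ of complex numbers and a countable field $F\subset\mathbb C$, let $\mathsf t_F(x)$ be the transcendence degree of $F(x)$ over $F$. Once a base field $F_0$ is fixed, write

$$\mathsf t(x)=\mathsf t_{F_0}(x),\qquad\mathsf t(x\mid y)=\mathsf t_{F_0(y)}(x),\qquad\mathsf i(x;y)=\mathsf t(x)-\mathsf t(x\mid y).$$

These quantities obey the chain rule and the basic inequalities of entropy. A *generic* element of a subspace defined over $F$ is a combination of an $F$-basis with coefficients that are algebraically independent over $F$.

We use the following standard facts about derivations in characteristic zero [18, Ch. VIII]. For $\phi\in\mathbb C^n$, let $\mathcal T_F(\phi)$ be the set of vectors $\partial\phi$, where $\partial:F(\phi)\to\mathbb C$ ranges over the $F$-derivations. Then:

- $\mathcal T_F(\phi)$ is a subspace defined over $F(\phi)$, and it shrinks when $F$ grows.
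- Its projection on a coordinate set $S$ has dimension $\mathsf t_F(\phi_S)$.
- It satisfies every homogeneous linear equation over $F$ that $\phi$ satisfies.

### A. A Shearer-Type Inequality for the Views

List all channel coefficients as $x_1,\dots,x_\Lambda$. Let $\xi_j$ consist of transmitter $j$'s outgoing gains and the entries of $V_j$. Call a random field an *$l$-field* if it is generated by countably many measurable functions of $x_1,\dots,x_l$. A $0$-field is deterministic.

Choose an $l$-field $F_l$ that minimizes $\sum_j\mathbb E\,\mathsf t_{F_l}(\xi_j)$. The minimum is attained by the compositum of a minimizing sequence. Enlarging the fields if necessary, assume that $F_0\subset\dots\subset F_\Lambda$ and that $F_\Lambda$ contains every $\xi_j$.

Suppose that transmitter $j$ does not know $x_l$. Freezing the value of $x_l$ turns $F_l$ into an $(l-1)$-field containing $F_{l-1}$. By minimality, this field does not lower the expected transcendence degree of $\xi_j$. Since $x_l$ is independent of $(x_1,\dots,x_{l-1},\xi_j)$, integrating over its value gives

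$$\mathsf t_{F_l}(\xi_j)=\mathsf t_{F_{l-1}}(\xi_j)\quad\text{almost surely.} \tag{17}$$

Fix a realization at which the strategy is decodable, all relations (17) hold, and the channel coefficients are algebraically independent over $F_0$. For any tuple $\phi$, put

$$q_l=\mathsf t_{F_l}(\phi)-\mathsf t_{F_l(\xi_j)}(\phi)=\mathsf t_{F_l}(\xi_j)-\mathsf t_{F_l(\phi)}(\xi_j).$$

Then $q_0=\mathsf i(\phi;\xi_j)$ and $q_\Lambda=0$. The first expression shows that $q_{l-1}-q_l\le\mathsf t_{F_{l-1}}(\phi)-\mathsf t_{F_l}(\phi)$. If transmitter $j$ does not know $x_l$, the second expression and (17) show that $q_{l-1}-q_l\le0$. Summing over $l$ and $j$,

$$\sum_j\mathsf i(\phi;\xi_j)\le\omega\big(\mathsf t(\phi)-\mathsf t_{F_\Lambda}(\phi)\big). \tag{18}$$

### B. Ordering the Slots

Let $\mathcal V_j$ be the column space of $V_j$. Let $\mathcal V_j[S]$ be its subspace of vectors that vanish outside the slot set $S$. The spaces $\mathcal V_j[S]$ are defined over $F_0(\xi_j)$ and are decodable on the slots $S$.

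Suppose that the theorem fails. Pass to a minimal nonempty $S$ with $\sum_j\dim\mathcal V_j[S]\ge2\omega|S|$, and rename it $[n]$. Then $M=\sum_j\dim\mathcal V_j\ge2\omega n$. By minimality,

$$\sum_j\big(\dim\mathcal V_j-\dim\mathcal V_j[S]\big)\ge2\omega(n-|S|)\quad\text{for all }S\subseteq[n]. \tag{19}$$

Let $\phi_i$ be generic over $F_\Lambda$ in the space

$$\{\phi:\ \phi^Th_{ij}v=0\ \text{ for all } v\in\mathcal V_j,\ j\ne i\}.$$

By decodability, this space has dimension at least $\dim\mathcal V_i$. Put

$$\zeta_i(S)=\mathsf t(\phi_{i,S}),\qquad\sigma(S)=\sum_i\zeta_i(S),\qquad a_{ij}=\mathsf i(\phi_i;\xi_j).$$

By (18),

$$\sum_{i,j}a_{ij}\le\omega\big(\sigma([n])-M\big). \tag{20}$$

Set $S_{K+1}=[n]$. For $m=K,\dots,0$, let $S_m$ minimize $\sigma(S)-m|S|$ over $S\subseteq S_{m+1}$, with least cardinality among the minimizers. Then $S_0=\emptyset$. Put $R_m=S_{m+1}\setminus S_m$. By construction,

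$$\sigma(S_m\cup U)-\sigma(S_m)\ge m|U|\quad\text{for all }U\subseteq R_m. \tag{21}$$

If $R_m$ is nonempty, then $\sigma(S_{m+1})-\sigma(S_m)<(m+1)|R_m|$. For $m<K$, this follows from the choice of $S_{m+1}$. For $m=K$, it holds because each slot adds at most $K$ to $\sigma$. Summing over $m$,

$$\sigma([n])<n+\sum_{m=1}^K(n-|S_m|). \tag{22}$$

### C. A Bound for One Transmitter

Fix $j$. We claim that

$$\sum_{m=1}^K\big(\dim\mathcal V_j-\dim\mathcal V_j[S_m]\big)\le\dim\mathcal V_j+2\sum_ia_{ij}. \tag{23}$$

Replace the vectors $\phi_i$ by conjugates over $F_0(\xi_j)$ that are mutually algebraically independent over that field. This preserves $\zeta_i$, $a_{ij}$ and the orthogonality to $h_{ij}\mathcal V_j$ for $i\ne j$. In effect, we join $K$ networks that transmitter $j$ cannot tell apart.

Let $\Phi=(\phi_i)_i$, and let $G$ consist of the $Kn$ outgoing gains of transmitter $j$. The independence of the conjugates gives $\mathsf i(\Phi;\xi_j)\le\sum_ia_{ij}$. Hence

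$$\mathsf t(G\mid\Phi)\ge Kn-\sum_ia_{ij}. \tag{24}$$

Let $\mathcal T_i=\mathcal T_{F_0}(\phi_i)$. Let $p_i$ be the rank of the bilinear form $(y,v)\mapsto y^Th_{ij}v$ on $\mathcal T_i\times\mathcal V_j$. For $i\ne j$, the subspace $\mathcal T_{F_0(\xi_j)}(\phi_i)$ has codimension $a_{ij}$ in $\mathcal T_i$ and is orthogonal to $h_{ij}\mathcal V_j$. Thus $p_i\le a_{ij}$. Also, $p_j\le\dim\mathcal V_j$.

Let $\mathcal V^m$ be the projection of $\mathcal V_j[S_{m+1}]$ on $R_m$. Let $\mathcal T_i^m$ be the projection on $R_m$ of $\{y\in\mathcal T_i:y_{S_m}=0\}$. For $U\subseteq R_m$, the projection of $\mathcal T_i^m$ on $U$ has dimension $\zeta_i(S_m\cup U)-\zeta_i(S_m)$.

Let $p_{im}$ be the rank of the form on $\mathcal T_i^m\times\mathcal V^m$. Lifting these blocks to $\mathcal T_i\times\mathcal V_j$ gives a block triangular matrix, so $\sum_mp_{im}\le p_i$.

For $m\ge1$, let $\mathcal X_m$ be the space of polynomials $v(z)$ of degree less than $m$, with coefficients in $\mathcal V^m$, such that

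$$y^Th_{ij}\,v(i)=0\quad\text{for all } y\in\mathcal T_i^m \text{ and all } i=1,\dots,K. \tag{25}$$

Then

$$\dim\mathcal X_m\ge m\dim\mathcal V^m-\sum_ip_{im}. \tag{26}$$

Let $v$ be a generic element of $\bigoplus_m\mathcal X_m$ over $F_0(\xi_j,\Phi)$. Write $v_t(z)$ for its scalar polynomial in slot $t$. Let $U_m$ be the set of slots $t\in R_m$ with $v_t\not\equiv0$. For $t\in U_m$, let $z_t<m$ be the number of roots of $v_t$ in $\{1,\dots,K\}$. Factoring out these roots gives

$$\mathsf t(v)\le\nu,\qquad\text{where }\nu=\sum_m\sum_{t\in U_m}(m-z_t).$$

Now regard (25) as linear equations in $G$, with coefficients in $F_0(v,\Phi)$. Different pairs $(i,m)$ involve disjoint entries of $G$. The equations for $(i,m)$ have rank $\zeta_i(S_m\cup U_{im})-\zeta_i(S_m)$, where $U_{im}=\{t\in U_m:v_t(i)\ne0\}$.

Removing one slot lowers $\zeta_i$ by at most one. By (21), the total rank is therefore at least

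$$\sum_m\Big(m|U_m|-\sum_{t\in U_m}z_t\Big)=\nu .$$

Hence $\mathsf t(G\mid v,\Phi)\le Kn-\nu$, and so $\mathsf t(v,G\mid\Phi)\le Kn$. On the other hand,

$$\mathsf t(v,G\mid\Phi)\ge\mathsf t(G\mid\Phi)+\sum_m\dim\mathcal X_m .$$

With (24), this gives $\sum_m\dim\mathcal X_m\le\sum_ia_{ij}$. Then (26) yields

$$\sum_mm\dim\mathcal V^m\le\sum_ia_{ij}+\sum_ip_i\le\dim\mathcal V_j+2\sum_ia_{ij}.$$

Since $\dim\mathcal V^m=\dim\mathcal V_j[S_{m+1}]-\dim\mathcal V_j[S_m]$, this is (23).

### D. Summing over the Transmitters

Sum (23) over $j$, and use (19) and (20):

$$2\omega\sum_{m=1}^K(n-|S_m|)\le2\omega\,\sigma([n])-(2\omega-1)M .$$

Since $(2\omega-1)M\ge2\omega n$, this contradicts (22). ■
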